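\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question*}{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\forceR}{\mathbb{R}}
\newcommand{\forceU}{\mathbb{U}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title{A Universe with a non-classifiable Theory whose Isomorphism Relation is $\Delta^1_1$}
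\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every cardinal $\kappa=\kappa^{<\kappa}>\aleph_1$ we construct a generic extension, with the same cofinalities and cardinal arithmetic, in which isomorphism of models of size $\kappa$ is $\Delta^1_1$ for every countable monadically stable theory. Some of these theories are not superstable. This answers a question of Friedman, Hyttinen and Kulikov: $\ZFC$ does not prove that the theories with a $\Delta^1_1$ isomorphism relation are the classifiable ones.
\end{abstract}

\section{Introduction}

This article concerns the link between Shelah's classification of first order theories and the descriptive complexity of their isomorphism relations. Let $\kappa=\kappa^{<\kappa}$ be uncountable. The basic open subsets of $\kappa^\kappa$ are obtained by fixing an initial segment, and the Borel sets are generated from them by complements and unions of size $\kappa$. A set is $\Sigma^1_1$ if it is the projection of a closed, or equivalently of a Borel set. It is $\Delta^1_1$ if its complement is $\Sigma^1_1$ as well. Structures with universe $\kappa$ in a countable vocabulary are identified with elements of $\kappa^\kappa$ as usual. So every countable theory $T$ determines a $\Sigma^1_1$-set
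\[ {\cong_T}=\{(A,B) \mid A,B \text{ are isomorphic models of $T$ with universe } \kappa\}. \]

A complete theory is \emph{classifiable} if it is superstable and has neither the dimensional order property (DOP) nor the omitting types order property (OTOP), see \cite{Sh}. Friedman, Hyttinen and Kulikov \cite{FHK}, building on \cite{HT} and \cite{MV}, came close to a descriptive characterization of these theories. Suppose for simplicity that $\kappa>2^{\aleph_0}$ is a successor cardinal. They showed that $\cong_T$ is $\Delta^1_1$ if $T$ is classifiable, and that it is not $\Delta^1_1$ if $T$ is unstable, or superstable with DOP or OTOP. The remaining case is one of the open problems of their memoir.

\begin{question*}[\cite{FHK}]
Does $\ZFC$ prove that $\cong_T$ is not $\Delta^1_1$ whenever $T$ is stable and not superstable?
\end{question*}

Later work pointed towards a positive answer. If $V=L$ and $\kappa$ is the successor of an uncountable regular cardinal, then $\cong_T$ is even $\Sigma^1_1$-complete for every non-classifiable $T$, by Hyttinen, Kulikov and Moreno \cite{HKM}. Moreno \cite{Mo} proved, from assumptions on cardinal arithmetic alone, that the classifiable theories lie strictly below all others with respect to Borel reducibility. To our knowledge the question itself has remained open.

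The basic example of a stable theory which is not superstable is $T_\omega$. It says that $E_0,E_1,\dots$ are equivalence relations, that $E_0$ has one class, and that each $E_n$-class is the union of infinitely many $E_{n+1}$-classes. We show that it can be a counterexample, at any prescribed cardinal above $\aleph_1$.

\begin{theorem}\label{first}
Let $\kappa=\kappa^{<\kappa}>\ale_1$. There is a generic extension with the same cofinalities, the same continuum function and the same sequences of ordinals of length $<\kappa$, in which $\cong_{T_\omega}$ is $\Delta^1_1$.
\end{theorem}

Together with \cite{HKM}, this shows that the statement ``$\cong_T$ is $\Delta^1_1$ if and only if $T$ is classifiable'' is independent of $\ZFC+\GCH$, already for $\kappa=\aleph_2$. In our universe another dividing line, due to Baldwin and Shelah \cite{BS}, acquires an exact descriptive meaning.

\begin{definition}
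A theory, not necessarily complete, is \emph{monadically stable} if all expansions of its models by unary predicates are stable.
\end{definition}

The theory $T_\omega$ is monadically stable, so Theorem \ref{first} is contained in the following result.

\begin{theorem}\label{main}
Let $\kappa=\kappa^{<\kappa}>\aleph_1$. There is a generic extension with the preservation properties of Theorem \ref{first} in which the following hold for every countable theory $T$.
\begin{enumerate}
\item If $T$ is monadically stable, then $\cong_T$ is $\Delta^1_1$.
\item Isomorphism of models of $T$ expanded by countably many unary predicates is $\Delta^1_1$ if and only if $T$ is monadically stable.
\item If $T$ is a universal theory in a finite relational vocabulary, then $\cong_T$ is $\Delta^1_1$ if and only if all completions of $T$ are stable.
\end{enumerate}
\end{theorem}

There is no assumption on $2^\kappa$, which may be arbitrarily large. We do not determine the complexity of $\cong_T$ for all stable theories in this universe.

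Our use of a coding predicate follows Hoffelner's construction of a model with global $\Sigma$-uniformization and a large continuum \cite{Ho1}, which builds on \cite{Ho2}. He prepares an existential predicate ``$x$ is coded'', and lowers the complexity of long conjunctions by copying their truth values into this predicate. Codes are written on generic, almost disjoint coding areas, and this prevents unwanted codes however long the iteration is. We copy the statement that no bijection between $A$ and $B$ is an isomorphism. The new difficulty is that this statement is not absolute, so a later coding forcing might make it false. We therefore use almost disjoint sets, which resemble his coding areas, to imitate a hypothetical future of the iteration along all chains of a tree without cofinal branches. The imitation adds no unwanted code. If the hypothetical future contains an isomorphism, then the imitation adds a winning strategy in a long Ehrenfeucht--Fra\"iss\'e game, and for monadically stable structures such a strategy yields an actual isomorphism.

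Several other ingredients have predecessors. Our predicate says that a tree maps into a fixed generic tree. This device goes back to the canary tree of Mekler and Shelah \cite{MS}, see also \cite{HR} and \cite{CL}, where it makes restrictions of the nonstationary ideal $\Delta^1_1$. The rule of forcing a statement if possible, and coding otherwise, is familiar from Hoffelner's work on $\Pi$-uniformization \cite{Ho3} and on $\Sigma^1_1$-separation at $\omega_1$ \cite{Ho4}. That sufficiently long games determine the models of $T_\omega$ at suitable successor cardinals is due to Hyttinen, Shelah and Tuuri \cite{HST} and to Hyttinen and Shelah \cite{HS}. Theorem \ref{structure} is a version of this for all monadically stable theories, and it uses the tree decompositions of \cite{BS}.

Section 2 collects what we need about trees and forking. Section 3 introduces the coding forcings. In section 4 we define the $\Sigma^1_1$-predicate which is to express non-isomorphism, and prove the structure theorem. The iteration is defined in section 5, and section 6 verifies that it forces Theorem \ref{main}.

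\section{Trees, approachability, forking}

Throughout, $\kappa=\kappa^{<\kappa}>\aleph_1$. A \emph{tree} is a nonempty subset of $\kappa^{<\kappa}$ which is closed under initial segments. A \emph{branch} of a tree is an element of $\kappa^\kappa$ all of whose proper initial segments belong to the tree. For $t\in\kappa^{<\kappa}$ let $\|t\|=\sup(\{\lh(t)\}\cup\ran(t))$.

\begin{definition}
For trees $Z$ and $S$ we write $Z\preceq S$ if there is a map $e:Z\to S$ such that $\lh(e(t))\geq\|t\|$ for all $t\in Z$, and $t\subseteq t'$ implies $e(t)\subseteq e(t')$.
\end{definition}

If $Z\preceq S$ and $Z$ has a branch, then so does $S$.

An ordinal $\xi\leq\lh(t)$ is a \emph{closure point} of $t$ if $t(\eta)<\xi$ for all $\eta<\xi$. We put
\[ K=\{t\in\kappa^{<\kappa}\mid t\text{ has only countably many closure points}\}. \]

\begin{lemma}\label{K}
\begin{enumerate}
\item $K$ is a tree. It has no branch in any generic extension which adds no sequences of ordinals of length $<\kappa$.
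\item $K$ is closed under unions of countable chains.
\item If $t\in K$, $x\in\kappa^{<\kappa}$ and $\lh(t)+1+\lh(x)\leq\varepsilon<\kappa$, then $t\cat(\varepsilon)\cat x\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closure points of an element of $\kappa^\kappa$ form a club. As $\kappa>\aleph_1$, some proper initial segment has uncountably many of them, which gives 1. A closure point of the union of a chain is either its length or a closure point of a member, which gives 2. The sequence in 3 has no closure point above $\lh(t)$.
\end{proof}

Fix an enumeration $(x_\xi\mid\xi<\kappa)$ of $\kappa^{<\kappa}$. An ordinal $\delta<\kappa$ is \emph{approachable} if it is the supremum of a strictly increasing sequence of limit length $<\delta$ whose proper initial segments all belong to $\{x_\xi\mid\xi<\delta\}$. Following Shelah, we write $\kappa\in I[\kappa]$ if the approachable ordinals contain a club. This does not depend on the enumeration. It holds if $\kappa=\lambda^+$ and either $\lambda^{<\lambda}=\lambda$ or $\square_\lambda$ holds. We recall the standard way of forcing it.

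\begin{lemma}\label{approach}
There is a ${<}\kappa$-distributive forcing of size $\kappa$ which forces $\kappa\in I[\kappa]$.
\end{lemma}
\begin{proof}
Use the closed bounded subsets of $\kappa$ whose limit points are approachable, ordered by end-extension. Only distributivity needs an argument. Let $(D_\eta\mid\eta<\rho)$ be dense open sets, $\rho<\kappa$, and start with a condition $c_0$ such that $\max c_0>\rho$. Choose a proper extension $c_{\eta+1}\in D_\eta$ of $c_\eta$ whose maximum exceeds an index of the sequence $(\max c_\zeta\mid\zeta<\eta)$. At a limit $\eta\leq\rho$ the supremum of the earlier maxima is approachable, so adding it to the union gives a condition $c_\eta$.
\end{proof}

We turn to model theory. Let $A$ be a structure with a countable stable theory, and let $M\prec A$. For $X,Y\subseteq A$ write $X\perp_M Y$ if the type of each finite tuple from $X$ over $M\cup Y$ is finitely satisfiable in $M$. This is forking independence. We use its basic calculus (see \cite{Sh}), in particular symmetry and the next two properties.
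\begin{itemize}
\item \emph{Stationarity.} Let $f$ and $g$ be elementary maps from $M\cup X$ and $M\cup Y$ into a structure $B$ which agree on $M$. If $X\perp_M Y$ and $f[X]\perp_{f[M]}g[Y]$, then $f\cup g$ is elementary.
\item \emph{Local character.} If $(M_\alpha\mid\alpha<\omega_1)$ is an increasing chain of elementary submodels of $A$ and $a\in A$, then $a\perp_{M_\alpha}M_{\alpha+1}$ for some $\alpha$.
\end{itemize}
We also quote three results. The last two are needed only for items 2 and 3 of Theorem \ref{main}.

\begin{fact}[\cite{BS}; see \cite{BL1} for this form]\label{dichotomy}
Let $A$ have a monadically stable theory, let $M\prec A$, and let $X,Y\subseteq A$ be finite with $X\perp_MY$. Then for every $c\in A$, either $X\cup\{c\}\perp_MY$ or $X\perp_MY\cup\{c\}$.
\end{fact}

\begin{fact}[\cite{FHK}]\label{unstable}
If $T$ is countable, complete and unstable, then $\cong_T$ is not $\Delta^1_1$.
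\end{fact}

\begin{fact}[\cite{BL2}]\label{hereditary}
If all completions of a universal theory in a finite relational vocabulary are stable, then the theory is monadically stable.
\end{fact}

\begin{lemma}\label{classes}
Let $A$ have a monadically stable theory and let $M\prec A$.
\begin{enumerate}
\item The relation $a\not\perp_Mb$ is an equivalence relation on $A\setminus M$. We call its classes the \emph{$M$-classes}.
\item If $X$ is a union of $M$-classes, then $X\perp_M(A\setminus X)$ and $M\cup X\prec A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation is reflexive and symmetric, and Fact \ref{dichotomy} for singletons is transitivity.

We show $(H\cap X)\perp_M(H\setminus X)$ for finite $H\subseteq A\setminus M$, by induction on $|H|$. We may assume that there are $a\in H\cap X$ and $b\in H\setminus X$, so that $a\perp_Mb$. Adding the other elements one at a time with Fact \ref{dichotomy}, we split $H$ into nonempty sets $H_0\perp_MH_1$. By the inductive hypothesis for $H_0$ and $H_1$, the four sets $H_i\cap X$, $H_i\setminus X$ are independent over $M$, and the claim follows.

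Finally, if a formula with parameters in $M\cup X$ has a solution outside $X$, then by finite satisfiability it has one in $M$. So $M\cup X$ passes the Tarski--Vaught test.
\end{proof}

For $T_\omega$ the lemma can also be read off from quantifier elimination. There, distinct $a,b\notin M$ are in the same $M$-class if and only if they share an $E_n$-class which is disjoint from $M$, for some $n$.

\section{Coding forcings}

All our forcings add a sequence $u=(u(\delta)\mid\delta<\kappa)$ with $u(\delta)\subseteq\delta$, and their conditions may forbid some values of the next entry of $u$. We first describe this situation axiomatically, since we shall have to quantify over all possible continuations of an iteration.

A partial order is \emph{closed} if each descending sequence $(p_i)$ of nonzero length $<\kappa$ has a greatest lower bound $\bigwedge p_i$. A map is \emph{continuous} if it preserves the order and these bounds. Let $\forceU$ be the set of sequences $w$ of length $<\kappa$ such that $w(\xi)\subseteq\xi$ for all $\xi<\lh(w)$, ordered by end-extension. We call $y\subseteq\delta$ \emph{cofinal in $\delta$} if $y\neq\emptyset$ and $\sup y=\delta$; then $\delta$ is a limit ordinal. For such $y$, the notation $y\subseteq^*X$ means that $y\setminus X$ is bounded in $\delta$.

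\begin{definition}
A \emph{frame} is a nonempty closed partial order $\forceP$ of size at most $\kappa$, together with a continuous map $p\mapsto w_p$ into $\forceU$ and, for each $p$, a family $F_p$ of cofinal subsets of $\delta_p:=\lh(w_p)$. We say that $w\in\forceU$ \emph{clears} $p$ if $w\supsetneq w_p$ and $w(\delta_p)\notin F_p$. We require:
\begin{itemize}
\item[(F1)] If $p'\leq p$ and $\delta_{p'}>\delta_p$, then $w_{p'}$ clears $p$.
\item[(F2)] If $w$ clears $p$, then $w=w_{p'}$ for some $p'\leq p$.
\end{itemize}
\end{definition}

Since $\emptyset\notin F_p$, every extension of $w_p\cat(\emptyset)$ clears $p$. Hence a generic filter $G$ yields a sequence $u=\bigcup_{p\in G}w_p$ of length $\kappa$.

\begin{definition}
An \emph{extension} of a frame $\forceP$ is a continuous map $\varphi:\forceQ\to\forceP$, defined on a frame $\forceQ$, for which there are index sets $\Lambda_q$ and \emph{coding areas} $X^j_q\subseteq\delta_q$, for $q\in\forceQ$ and $j\in\Lambda_q$, such that:
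\begin{itemize}
\item[(E1)] $w_{\varphi(q)}=w_q$ and $F_{\varphi(q)}\subseteq F_q$.
\item[(E2)] If $q'\leq q$, then $\Lambda_{q'}\supseteq\Lambda_q$ and $X^j_{q'}\cap\delta_q=X^j_q$ for all $j\in\Lambda_q$. Moreover $\Lambda_{\bigwedge q_i}=\bigcup\Lambda_{q_i}$ for descending sequences of length $<\kappa$.
\item[(E3)] If $y\in F_q\setminus F_{\varphi(q)}$, then $y\subseteq^*X^j_q$ for some $j\in\Lambda_q$.
\item[(E4)] If $p\leq\varphi(q)$ and $w_p$ clears $q$, then there is $q'\leq q$ such that $\varphi(q')=p$ and $X^j_{q'}=X^j_q$ for all $j\in\Lambda_q$.
\end{itemize}
\end{definition}

In words, newly forbidden sets lie in coding areas, and the areas can wait while the condition in $\forceP$ grows. When constructing an extension we need not check (F2) for $\forceQ$, as it follows from (E1), (E4) and (F2) for $\forceP$.

\begin{lemma}\label{extensions}
\begin{enumerate}
\item Extensions are closed under composition, and under restriction to nonempty downward closed subsets of their domains.
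\item If $\varphi:\forceQ\to\forceP$ is an extension and $H\subseteq\forceQ$ is generic, then $\varphi[H]$ generates a $\forceP$-generic filter.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim on restrictions is clear. For a composition $\varphi\circ\psi$, assign to $r$ the disjoint union of the family of $\psi$-areas of $r$ and the family of $\varphi$-areas of $\psi(r)$. Then (E1)--(E3) are immediate. If $p\leq\varphi(\psi(r))$ and $w_p$ clears $r$, then $w_p$ clears $\psi(r)$. So we can apply (E4) first for $\varphi$ and then for $\psi$.

For 2, let $D\subseteq\forceP$ be dense and $q\in\forceQ$. Choose $q_1\leq q$ with $\delta_{q_1}>\delta_q$, and $p\in D$ below $\varphi(q_1)$. Then $w_p$ clears $q$, so $p=\varphi(q')$ for some $q'\leq q$.
\end{proof}

We use item 2 to regard $\forceP$-names as $\forceQ$-names.

\begin{definition}
Given $u$, let $U$ be the tree of all strictly increasing $t\in\kappa^{<\kappa}$ such that $u(\delta)\neq\ran(t)\cap\delta$ whenever $\ran(t)\cap\delta$ is cofinal in $\delta$. A tree $S$ \emph{is coded} if $S\preceq U$.
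\end{definition}

As long as $U$ has no branch, no tree with a branch is coded. The next extension will therefore never be forced with. It only serves as something to be copied.

\begin{lemma}\label{branch}
For every frame $\forceP$ and $p^*\in\forceP$ there is an extension $\varphi:\forceQ\to\forceP$, with range below $p^*$, such that $\forceQ$ forces that $U$ has a branch.
\end{lemma}
\begin{proof}
Conditions are pairs $(p,c)$ with $p\leq p^*$ and $c\subseteq\delta_p$, such that $w_p(\delta)\neq c\cap\delta$ whenever $\delta<\delta_p$ and $c\cap\delta$ is cofinal in $\delta$. Let $(p',c')\leq(p,c)$ if $p'\leq p$ and $c'\cap\delta_p=c$. Put $\varphi(p,c)=p$ and $w_{(p,c)}=w_p$. Let $F_{(p,c)}$ be $F_p\cup\{c\}$ if $c$ is cofinal in $\delta_p$, and $F_p$ otherwise. The only coding area is $c$.

Greatest lower bounds are taken coordinatewise, and (F1) and (E1)--(E3) hold by definition. If $p'\leq p$ and $w_{p'}$ clears $(p,c)$, then both $(p',c)$ and $(p',c\cup\{\delta_p\})$ are conditions. The first gives (E4). The second shows that the generic union of the sets $c$ is unbounded in $\kappa$. Its increasing enumeration is a branch of $U$.
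\end{proof}

We now define the coding forcing. Fix an extension $\varphi:\forceQ\to\forceP$, two $\forceP$-names $\dot Z,\dot S$ for trees, and a $\forceQ$-name $\dot b$ which is forced to be a branch of $\dot S$. For $t\in\kappa^{<\kappa}$ let $D_t$ be the set of $q\in\forceQ$ such that, for some $s$,
\[ q\Vdash\dot b\res\|t\|=\check s\quad\text{and}\quad\varphi(q)\Vdash\check s\in\dot S. \]
Each $D_t$ is dense and open. The forcing $\forceR=\Code(\dot Z,\dot S,\varphi,\dot b)$ attaches a condition from $D_t$ to every $t\in Z$, and it reserves a separate interval of $\kappa$ for each $t$.

A condition $r$ will be a sequence of \emph{moves}, of length $\ell$ with $0<\ell<\kappa$. Move $i$ is either \emph{idle}, and then it is a condition $p_i\in\forceP$, or \emph{active}, and then it is a pair $(t_i,q_i)\in\kappa^{<\kappa}\times\forceQ$. In the active case we put $p_i=\varphi(q_i)$ and say that $t_i$ is \emph{played}. A \emph{thread} of $r$ is a nonempty set $d$ of active indices such that $\{t_i\mid i\in d\}$ is a chain which is closed under initial segments. A thread is \emph{cofinal} if every $i<\ell$ is less than or equal to one of its members. The rules below ensure, by recursion on $\ell$, that the following objects are defined:
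\begin{gather*}
p_r=\bigwedge_{i<\ell}p_i,\qquad w_r=w_{p_r},\qquad\delta_r=\delta_{p_r},\qquad q_d=\bigwedge_{i\in d}q_i,\\
F_r=F_{p_r}\cup\bigcup\{F_{q_d}\mid d\text{ is a cofinal thread of }r\}.
\end{gather*}

\begin{definition}
The forcing $\forceR$ consists of the sequences $r$ which obey the following rules for all $i<\ell$. It is ordered by end-extension.
\begin{itemize}
\item[(R1)] Move $0$ is active. If $i>0$, then $p_i\leq p_{r\res i}$ and $w_{p_i}$ clears $r\res i$.
\item[(R2)] If move $i$ is active, then $q_i\in D_{t_i}$ and $p_i\Vdash\check t_i\in\dot Z$. The node $t_i$ has not been played earlier, and all its proper initial segments have.
\item[(R3)] If move $i>0$ is active and $d$ is the thread of the proper initial segments of $t_i$, then $q_i\leq q_d$ and $X^j_{q_i}\cap\delta_{r\res i}=X^j_{q_d}$ for all $j\in\Lambda_{q_d}$.
\end{itemize}
\end{definition}

Note that $t_0=\emptyset$. If $d$ is a cofinal thread, then $\varphi(q_d)=p_r$ by continuity, so $F_r$ consists of cofinal subsets of $\delta_r$. With $\delta_{r\res0}:=0$ we put
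\[ J_i=[\delta_{r\res i},\delta_{p_i}),\qquad J(d)=\bigcup_{i\in d}J_i,\qquad X_r=\bigcup\{J_i\mid i\text{ is active}\}. \]
The intervals $J_i$ partition $\delta_r$. The sets $J(d)$ for distinct cofinal threads are almost disjoint, just as the sets of initial segments of distinct Cohen sets are in \cite{Ho1}.

\begin{lemma}\label{areas}
If $y\in F_r\setminus F_{p_r}$, then $y\subseteq^*J(d)$ for some thread $d$ of $r$.
\end{lemma}
\begin{proof}
Let $d$ be a cofinal thread with $y\in F_{q_d}$. If $r$ has a last move $i$, then $i\in d$ and $J_i$ is a nonempty final segment of $\delta_r$, so we are done.

Suppose that $\ell$ is a limit. By (E3), $y\subseteq^*X^j_{q_d}$ for some $j$, and by (E2) there is $k\in d$ with $j\in\Lambda_{q_k}$. As $\delta_{q_k}<\delta_r$, it suffices to show that every $\xi\in X^j_{q_d}\setminus\delta_{q_k}$ is in $J(d)$. Let $i\in d$ be least with $\xi<\delta_{q_i}$. Then $i>k$ and $\xi\in X^j_{q_i}$. The thread of the proper initial segments of $t_i$ is $d\cap i$, and $\xi\geq\delta_{q_{d\cap i}}$, so $\xi\notin X^j_{q_{d\cap i}}$. Now (R3) gives $\xi\geq\delta_{r\res i}$, that is, $\xi\in J_i$.
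\end{proof}

\begin{lemma}\label{copy}
$\forceR$ is a frame, and $r\mapsto p_r$ is an extension of $\forceP$ with the single coding area $X_r$. Moreover $\forceR$ forces $\dot Z\preceq\dot S$.
\end{lemma}
\begin{proof}
The set $\forceR$ is nonempty and has size at most $\kappa$. Each rule concerns one move and its predecessors, so $\forceR$ is closed under unions of chains of length $<\kappa$, and $r\mapsto p_r$ is continuous. Rule (R1) gives (F1). Conditions (E1) and (E2) are clear, and (E3) follows from Lemma \ref{areas}. For (E4), append the idle move $p$.

We claim that every $t\in Z$ is played in the generic sequence of moves. By induction on $\lh(t)$ and the regularity of $\kappa$, it is enough to prove the following. If $p_r\Vdash\check t\in\dot Z$, and $r$ plays all proper initial segments of $t$ but not $t$, then some extension of $r$ plays $t$.

By (F2) choose $p\leq p_r$ with $w_p=w_r\cat(\emptyset)$, and let $r'$ be $r$ followed by the idle move $p$. The thread $d$ of the proper initial segments of $t$ is a cofinal thread of $r\res k$ for some $k\leq\ell$. By (R1), $w_p$ clears $r\res k$, and hence it clears $q_d$. Also $p\leq\varphi(q_d)$. So (E4) gives $q'\leq q_d$ with $\varphi(q')=p$ and $X^j_{q'}=X^j_{q_d}$ for all $j\in\Lambda_{q_d}$. Extend $q'$ to some $q\in D_t$ with $\delta_q>\delta_p$. The condition $r'$ has no cofinal thread, so $F_{r'}=F_p$, and $w_q$ clears $r'$ by (F1) for $\forceP$. Finally $X^j_q\cap\delta_{r'}=X^j_{q_d}$ for $j\in\Lambda_{q_d}$. Thus $r'$ followed by $(t,q)$ is a condition, which proves the claim.

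Let $e(t_i)$ be the value of $\dot b\res\|t_i\|$ decided by $q_i$. It belongs to $S$, since $p_i$ is in the induced $\forceP$-generic filter. By (R3), $e$ is monotone.
\end{proof}

\section{A suitable $\Sigma^1_1$-predicate}

Fix a bijection $\xi\mapsto(\xi^0,\xi^1)$ from $\kappa$ onto $\kappa\times\kappa$. Each $s\in\kappa^{<\kappa}$ determines a relation
\[ R_s=\{(\xi,s(\xi)^0)\mid\xi<\lh(s)\}\cup\{(s(\xi)^1,\xi)\mid\xi<\lh(s)\}. \]
For elementarily equivalent $A,B$ with universe $\kappa$, let $S(A,B)$ be the tree of all $s$ for which $R_s$ is a partial elementary map from $A$ to $B$. This tree has a branch if and only if $A\cong B$. Our predicate is
\[ \Phi(A,B)\quad\Longleftrightarrow\quad A\equiv B\text{ and }S(A,B)\text{ is coded}. \]
It is $\Sigma^1_1$, with the parameter $U$. Indeed, first order satisfaction is Borel, so $A\equiv B$ and $s\in S(A,B)$ are Borel conditions on $(A,B)$. A function $e:\kappa^{<\kappa}\to\kappa^{<\kappa}$ can be viewed as an element of $\kappa^\kappa$. That its restriction witnesses $S(A,B)\preceq U$ is a conjunction of $\kappa$ many Borel conditions on $(A,B,e)$.

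The iteration will ensure that $K\preceq S$ for every tree $S$ which is not coded. The next theorem explains why this is enough.

\begin{theorem}\label{structure}
Assume $\kappa\in I[\kappa]$. Let $A,B$ be models with universe $\kappa$ of a complete, countable, monadically stable theory. If $K\preceq S(A,B)$, then $A\cong B$.
\end{theorem}

For the rest of this section assume these hypotheses. Let $e$ witness $K\preceq S(A,B)$ and write $f_t=R_{e(t)}$. Each $f_t$ is an elementary map of size $<\kappa$ whose domain and range include $\|t\|$, and $t\subseteq t'$ implies $f_t\subseteq f_{t'}$. By Lemma \ref{K}, any fewer than $\kappa$ elements can be put into the domain by extending $t$. In the remainder of the section, $t$ and its decorated variants denote members of $K$.

\begin{lemma}\label{blocks}
For every $t$ there are a continuous, strictly increasing sequence $(\delta_\alpha\mid\alpha<\kappa)$ in $\kappa$ with $\delta_0=0$, and $t_\alpha\supseteq t$ for $\alpha<\kappa$, such that $f_{t_\alpha}$ maps $\delta_\alpha$ onto $\delta_\alpha$ and $\delta_{\alpha+1}$ onto $\delta_{\alpha+1}$.
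\end{lemma}
\begin{proof}
We first find, for each $t$, a club $C_t$ such that for all $\delta\in C_t$ there is $t'\supseteq t$ for which $f_{t'}$ maps $\delta$ onto $\delta$. For $\lh(x)\leq\rho<\kappa$ put
\[ t(\rho,x)=t\cat(\lh(t)+1+\rho)\cat x. \]
This is in $K$ by Lemma \ref{K}. Let $C_t$ be a club of approachable $\delta$ such that $f_{t(\rho,x_\xi)}\subseteq\delta\times\delta$ whenever $\rho,\xi<\delta$ and $\lh(x_\xi)\leq\rho$. Let $\delta\in C_t$, and let $c$, of length $\rho<\delta$, witness its approachability. Then $\bigcup_{\eta<\rho}f_{t(\rho,c\res\eta)}$ is contained in $\delta\times\delta$ and has domain and range $\delta$. So $t'=t(\rho,c)$ works.

Now fix $t$. For $\gamma\in C_t\cup\{0\}$ choose $t^\gamma\supseteq t$ such that $f_{t^\gamma}$ maps $\gamma$ onto $\gamma$. Let $(\delta_\alpha)$ enumerate $0$ together with the club of those $\delta\in C_t$ which belong to $C_{t^\gamma}$ for all $\gamma\in(C_t\cup\{0\})\cap\delta$. For $\gamma=\delta_\alpha$ we have $\delta_{\alpha+1}\in C_{t^\gamma}$, so a suitable $t_\alpha\supseteq t^\gamma$ exists.
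\end{proof}

\begin{definition}
A \emph{state} is a tuple $(t,M,X,Y)$ with the following properties.
\begin{itemize}
\item[(a)] $M\prec A$ is countable and $M\subseteq\dom(f_t)$. We write $M'=f_t[M]$, so that $M'\prec B$.
\item[(b)] $X$ is a union of $M$-classes of $A$, and $Y$ is a union of $M'$-classes of $B$. They may be empty.
\item[(c)] For all $t'\supseteq t$ and $a\in\dom(f_{t'})$, we have $a\in X$ if and only if $f_{t'}(a)\in Y$.
\end{itemize}
\end{definition}

\begin{lemma}\label{successors}
Let $(t,M,X,Y)$ be a state. There is a bijection $h$ from the $M$-classes in $X$ onto the $M'$-classes in $Y$, and for each $M$-class $C\subseteq X$ there is a state
\[ (t_C,\ M_C,\ C\setminus M_C,\ h(C)\setminus M_C') \]
such that $t_C\supseteq t$, $\;M\subsetneq M_C\subseteq M\cup C$ and $M'\subsetneq M_C'\subseteq M'\cup h(C)$.
\end{lemma}
\begin{proof}
Take $\delta_\alpha$ and $t_\alpha$ from Lemma \ref{blocks}. Elementary maps preserve forking and non-forking. So by (c), $f_{t_\alpha}$ induces a bijection between the classes in $X$ which meet $\delta_{\alpha+1}$ and the classes in $Y$ which meet $\delta_{\alpha+1}$. A class meets $\delta_\alpha$ if and only if its image does. Hence we obtain a bijection between those classes in $X$ and those in $Y$ whose least element is in $[\delta_\alpha,\delta_{\alpha+1})$. Let $h$ be the union of these bijections.

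Given $C$, let $c=\min C\in[\delta_\alpha,\delta_{\alpha+1})$, so that $f_{t_\alpha}(c)\in h(C)$. Then for all $t'\supseteq t_\alpha$ and $a\in\dom(f_{t'})$,
\begin{equation}\label{respect}
a\in C\iff f_{t'}(a)\in h(C).
\end{equation}
By Lemma \ref{classes}, $M\cup C\prec A$. Choose a countable $M_C\prec M\cup C$ which includes $M\cup\{c\}$, and $t_C\supseteq t_\alpha$ with $M_C\subseteq\dom(f_{t_C})$. Property (c) and the claim about $M_C'$ follow from (\ref{respect}). From $C\perp_M(A\setminus C)$ we get $C\perp_{M_C}(A\setminus C)$, so $C\setminus M_C$ is a union of $M_C$-classes. The same argument applies in $B$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We build a system of states, ordered as a tree with levels $\alpha<\omega_1$. Along each path, $t$ and $M$ increase while $X$ and $Y$ decrease. Let $g_\alpha$ be the union of the maps $f_t\res M$ over all states on levels $\leq\alpha$. We maintain:
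\begin{itemize}
\item[$(\ast)$] The map $g_\alpha$ is elementary. The sets $X$ on level $\alpha$ are pairwise disjoint with union $A\setminus\dom(g_\alpha)$. The sets $Y$ on level $\alpha$ are pairwise disjoint with union $B\setminus\ran(g_\alpha)$.
\end{itemize}
Level $0$ consists of one state $(t,M,A\setminus M,B\setminus M')$, where $M\prec A$ is countable and $M\subseteq\dom(f_t)$.

The successors of a state on level $\alpha$ are given by Lemma \ref{successors}. The two partition statements in $(\ast)$ clearly persist. To see that $g_{\alpha+1}$ is elementary, it suffices to add finitely many of the maps $f_{t_C}\res M_C$ to $g_\alpha$, one at a time. Suppose that $g$ has been obtained so far, and that the next map belongs to a class $C$ of the state $(t,M,X,Y)$. Both maps extend $f_t\res M$. The domain of $g$ is disjoint from $C$, and its range is disjoint from $h(C)$. So Lemma \ref{classes} gives $M_C\perp_M\dom(g)$ and $M_C'\perp_{M'}\ran(g)$. By stationarity the union is elementary.

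Let $\alpha<\omega_1$ be a limit. Above each path $((t_\beta,M_\beta,X_\beta,Y_\beta)\mid\beta<\alpha)$ through the earlier levels we put
\[ (t,M,X,Y)=\Bigl(\bigcup t_\beta,\ \bigcup M_\beta,\ \bigcap X_\beta,\ \bigcap Y_\beta\Bigr). \]
Here $t\in K$ by Lemma \ref{K}, and (a) and (c) are clear. For (b), let $a\in X$ and $b\in A\setminus(M\cup X)$. For all large $\beta<\alpha$ we have $b\notin X_\beta$, and thus $a\perp_{M_\beta}b$. A formula has finitely many parameters, so $a\perp_Mb$. Hence $X$ is a union of $M$-classes, and the same argument works for $Y$. We have $g_\alpha=\bigcup_{\beta<\alpha}g_\beta$. Each element of $A\setminus\dom(g_\alpha)$ lies in the sets $X_\beta$ of exactly one path, and similarly in $B$. So $(\ast)$ holds.

The map $g=\bigcup_{\alpha<\omega_1}g_\alpha$ is elementary. Suppose that $a\in A\setminus\dom(g)$. The states whose set $X$ contains $a$ form a path of length $\omega_1$. Along this path, $M_{\alpha+1}$ meets the $M_\alpha$-class of $a$, so $a\not\perp_{M_\alpha}M_{\alpha+1}$ for every $\alpha$. This contradicts local character. Using the models $M_\alpha'$, we see in the same way that $\ran(g)=B$.
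\end{proof}

\section{Defining the forcing iteration}

\subsection{Which trees to code}

A tree may be coded only if it will never acquire a branch.

\begin{definition}
Let $\forceP$ be a frame, $p\in\forceP$, and $\dot Z$ a $\forceP$-name for a tree. Then $\dot Z$ is \emph{safe below $p$} if, for every extension $\varphi:\forceQ\to\forceP$, each $q$ with $\varphi(q)\leq p$ forces that $\dot Z$ has no branch.
\end{definition}

By Lemma \ref{K}, $\check K$ is always safe. To a frame $\forceP$, a condition $p\in\forceP$ and a $\forceP$-name $\dot S$ for a tree we assign a coding forcing $\forceR(\forceP,p,\dot S)$ as follows.

\medskip
\noindent\emph{Case 1: $\dot S$ is safe below $p$.} Let $\varphi$ be the extension from Lemma \ref{branch} with range below $p$, and let $\dot b$ name a branch of $\dot U$. We use $\Code(\dot S,\dot U,\varphi,\dot b)$, which forces that $\dot S$ is coded.

\medskip
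\noindent\emph{Case 2: $\dot S$ is not safe below $p$.} Take an extension and a condition $q$ in it which projects below $p$ and forces that $\dot S$ has a branch $\dot b$. Let $\varphi$ be the restriction of this extension to the conditions below $q$. We use $\Code(\check K,\dot S,\varphi,\dot b)$, which forces $\check K\preceq\dot S$.

\medskip
In both cases the first argument of $\Code$ is safe below $p$. Also $p_r\leq p$ for every condition $r$, because move $0$ is active.

\subsection{The iteration}

Let $\theta=2^\kappa$. In order to allow arbitrary values of $\theta$, we let each stage depend on at most $\kappa$ earlier ones. By recursion on $\alpha<\theta$ we define a set $a_\alpha\subseteq\alpha$ and a coding forcing $\forceR_\alpha$. Call a set $a$ of stages \emph{full} if $a_\alpha\subseteq a$ for all $\alpha\in a$. Each $a_\alpha$ will be full and of size at most $\kappa$, and
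\[ \forceR_\alpha=\forceR(\forceP_{a_\alpha},p^*_\alpha,\dot S_\alpha) \]
for some $p^*_\alpha$ and $\dot S_\alpha$. We write $\pi_\alpha:\forceR_\alpha\to\forceP_{a_\alpha}$ for the map $r\mapsto p_r$, and $\dot Z_\alpha$ for the first argument of $\Code$ at this stage.

\begin{definition}
Let $a$ be full. A condition $p\in\forceP_a$ consists of a sequence $w_p\in\forceU$, a set $\supp(p)\subseteq a$ of size $<\kappa$, and conditions $p(\alpha)\in\forceR_\alpha$ for $\alpha\in\supp(p)$, such that
\[ \pi_\alpha(p(\alpha))=p\res a_\alpha. \]
Here $p\res a'$ keeps $w_p$ and the coordinates in $a'$. We let $p'\leq p$ if $w_{p'}\supseteq w_p$, $\supp(p')\supseteq\supp(p)$, and $p'(\alpha)\leq p(\alpha)$ for all $\alpha\in\supp(p)$. Finally $F_p=\bigcup_{\alpha\in\supp(p)}F_{p(\alpha)}$.
\end{definition}

Thus $\forceP_\emptyset$ is the frame $\forceU$ with no forbidden sets, $w_{p(\alpha)}=w_p$ for all $\alpha\in\supp(p)$, and $\forceP_a\subseteq\forceP_b$ if $a\subseteq b$. The next lemma is proved along with the recursion. It shows that $\forceP_{a_\alpha}$ is a frame, so that $\forceR_\alpha$ is defined.

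\begin{lemma}\label{iteration}
Let $a\subseteq b$ be full. Then $\forceP_b$ satisfies all requirements on a frame, except possibly the bound on its size, which holds if $|b|\leq\kappa$. The map $p\mapsto p\res a$ from $\forceP_b$ to $\forceP_a$ is continuous and satisfies (E1)--(E4).
\end{lemma}
\begin{proof}
The greatest lower bound of a descending sequence is obtained by taking unions of the sequences $w_p$, of the supports, and in each coordinate. The result is a condition, because $\pi_\alpha$ is continuous and, inductively, bounds in $\forceP_{a_\alpha}$ are computed in the same way. The bound on the size follows from $\kappa^{<\kappa}=\kappa$, and (F1) is inherited from the coordinates.

As coding areas of $p$ we take the sets $X_{p(\alpha)}$ for $\alpha\in\supp(p)\setminus a$. Continuity, (E1) and (E2) are clear. For (E3), let $y\in F_p\setminus F_{p\res a}$, and let $\alpha$ be least with $y\in F_{p(\alpha)}$. Then $\alpha\notin a$, and $y\notin F_{p\res a_\alpha}$ since $a_\alpha\subseteq\alpha$. So $y\subseteq^*X_{p(\alpha)}$ by Lemma \ref{areas}.

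For (E4), suppose that $p'\in\forceP_a$ is below $p\res a$ and that $w_{p'}$ clears $p$. We define $p''$ with $p''\res a=p'$ and support $\supp(p)\cup\supp(p')$. By recursion on $\alpha\in\supp(p)\setminus a$, let $p''(\alpha)$ be $p(\alpha)$ followed by the idle move $p''\res a_\alpha$. This move is legal: inductively $p''\res a_\alpha$ is a condition below $p\res a_\alpha=\pi_\alpha(p(\alpha))$, and $w_{p'}$ clears $p(\alpha)$. Idle moves do not change the coding areas, so $p''$ is as required. The case $a=\emptyset$ gives (F2).
\end{proof}

It remains to choose the triples $(a_\alpha,p^*_\alpha,\dot S_\alpha)$. A \emph{task} is a triple $(a,p,\dot S)$, where $a$ is full of size at most $\kappa$, $p\in\forceP_a$, and $\dot S$ is a nice $\forceP_a$-name for a tree. For each $\beta<\theta$ there are at most $\theta^\kappa=\theta$ tasks with $a\subseteq\beta$, and we list them in order type $\theta$ when we reach stage $\beta$. Fix a bookkeeping function from $\theta$ to $\theta\times\theta$ which takes each value unboundedly often. If its value at $\alpha$ is $(\beta,\gamma)$ with $\beta\leq\alpha$, let $(a_\alpha,p^*_\alpha,\dot S_\alpha)$ be the $\gamma$-th task on the $\beta$-th list. Otherwise take any task with $a=\emptyset$. As $\operatorname{cf}(\theta)>\kappa$, every task is used at some stage.

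\section{Properties of the final universe}

Let $G\subseteq\forceP_\theta$ be generic over $V$. For full $a$, the set $G_a=G\cap\forceP_a=\{p\res a\mid p\in G\}$ is $\forceP_a$-generic. This follows from Lemma \ref{iteration} and the proof of Lemma \ref{extensions}, which does not use the bound on the size.

\begin{lemma}\label{cc}
$\forceP_\theta$ is ${<}\kappa$-closed, has the $\kappa^+$-c.c., and has size at most $2^\kappa$. Every nice name for a subset of $\kappa^{<\kappa}$ is a $\forceP_a$-name for some full $a$ of size at most $\kappa$.
\end{lemma}
\begin{proof}
Closure was proved in Lemma \ref{iteration}, and the size is at most $\theta^{<\kappa}=\theta$. By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two, $p$ and $p'$, with $w_p=w_{p'}$ which agree on $\supp(p)\cap\supp(p')$. Define $p''$ with $w_{p''}=w_p\cat(\emptyset)$ by recursion on $\alpha\in\supp(p)\cup\supp(p')$. Take whichever of $p(\alpha),p'(\alpha)$ is defined, and append the idle move $p''\res a_\alpha$. Inductively $p''\res a_\alpha$ is below both $p\res a_\alpha$ and $p'\res a_\alpha$, so the move is legal. Thus $p''\leq p,p'$.

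A nice name therefore involves at most $\kappa$ conditions. If $a'$ is the union of their supports, then $a'\cup\bigcup_{\alpha\in a'}a_\alpha$ is full and of size at most $\kappa$.
\end{proof}

So $\forceP_\theta$ preserves cofinalities and, by counting nice names, the continuum function.

\begin{lemma}\label{alternative}
In $V[G]$, every tree $S$ is coded or satisfies $K\preceq S$.
\end{lemma}
\begin{proof}
Let $p\in\forceP_\theta$ and let $\dot S$ be a nice name for a tree. By Lemma \ref{cc} there is $a$ such that $(a,p,\dot S)$ is a task. Suppose that it is used at stage $\alpha$. The conditions of $\forceP_{a\cup\{\alpha\}}$ with $\alpha$ in their support form a downward closed set, and $p'\mapsto p'(\alpha)$ is an isomorphism from this set onto $\forceR_\alpha$. Each such $p'$ is below $p$. By Lemma \ref{copy} it forces $\dot S\preceq\dot U$ in Case 1, and $\check K\preceq\dot S$ in Case 2. Both statements are upwards absolute, so the conclusion is forced on a dense set.
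\end{proof}

Next we show that there are no unwanted codes. This is where the almost disjointness of the coding areas is used.

\begin{lemma}\label{nobranch}
In $V[G]$, the tree $U$ has no branch.
\end{lemma}
\begin{proof}
First note that if $p\in G$ and $\alpha\in\supp(p)$, then $Z_\alpha$ has no branch in $V[G]$. A branch would lie in $V[G_b]$ for some full $b\supseteq a_\alpha$ of size at most $\kappa$. But restriction from $\forceP_b$ to $\forceP_{a_\alpha}$ is an extension, $p\res a_\alpha\leq p^*_\alpha$, and $\dot Z_\alpha$ is safe below $p^*_\alpha$.

Let $p_0$ force that $\dot y$ is an unbounded subset of $\kappa$. We shall find a stronger condition and a $\delta$ for which it forces that $\dot y\cap\delta$ is cofinal in $\delta$ and equal to $\dot u(\delta)$. Then $\dot y$ is not the range of a branch of $U$, and the lemma follows by density.

For $r\in\forceR_\alpha$, say that $r$ \emph{splits} a set $z\subseteq\delta_r$ if $z$ is not contained in $J(d)$ for any thread $d$ of $r$. Every extension of $r$ then splits $z$ as well, because its threads restrict to threads of $r$.

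\medskip
\noindent\emph{Claim.} Let $p\leq p_0$, $\alpha\in\supp(p)$ and $\varepsilon<\kappa$. There are $p'\leq p$ and a set $z\subseteq[\varepsilon,\delta_{p'})$ of size at most $2$ such that $p'\Vdash\check z\subseteq\dot y$ and $p'(\alpha)$ splits $z$.

\medskip
To prove the claim, pass to a generic extension in which $p$ belongs to the generic filter. The conditions at coordinate $\alpha$ combine to one sequence of moves, whose intervals $J_i$ are bounded and partition $\kappa$. If the claim fails, then every element of $y\setminus\varepsilon$ lies in the interval $J_i$ of an active move, and the corresponding nodes $t_i$ are pairwise comparable. Since $y$ is unbounded, there are $\kappa$ many such moves. Their nodes are distinct members of $Z_\alpha$, so their union is a branch of $Z_\alpha$. This contradicts the first paragraph, and the claim is proved.

Now build a descending sequence $(p_n\mid n<\omega)$, writing $\delta_n=\delta_{p_n}$. By the claim and the closure of the forcing, we can choose $p_{n+1}$ such that
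\begin{itemize}
\item $p_{n+1}$ decides $\dot y\cap\delta_n$ and forces that $\dot y$ meets $[\delta_n,\delta_{n+1})$;
\item for each $\alpha\in\supp(p_n)$, the condition $p_{n+1}(\alpha)$ splits a set $z_{n,\alpha}\subseteq[\delta_n,\delta_{n+1})$ which $p_{n+1}$ forces to be contained in $\dot y$.
\end{itemize}
Let $p=\bigwedge p_n$. It decides $\dot y\cap\delta_p$ to be some set $y$, and $y$ is cofinal in $\delta_p$.

Suppose that $y\in F_p$, and let $\alpha$ be least with $y\in F_{p(\alpha)}$. Then $y\notin F_{p\res a_\alpha}$, so Lemma \ref{areas} gives a thread $d$ of $p(\alpha)$ with $y\subseteq^*J(d)$. For all large $n$ we have $\alpha\in\supp(p_n)$ and $z_{n,\alpha}\subseteq J(d)$. This is impossible, as $p(\alpha)$ splits $z_{n,\alpha}$.

Hence $y\notin F_p$, so $w_p\cat(y)$ clears $p$. By (F2), some extension of $p$ forces $\dot u(\delta_p)=\check y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
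The forcing of Lemma \ref{approach} has the required preservation properties, so we may assume that $\kappa\in I[\kappa]$. Force with $\forceP_\theta$. By Lemma \ref{cc} it has the preservation properties too, and $\kappa\in I[\kappa]$ remains true. We work in $V[G]$.

Let $T$ be monadically stable, and let $A\equiv B$ be models of $T$ with universe $\kappa$. If $A\cong B$, then $S(A,B)$ has a branch, so by Lemma \ref{nobranch} it is not coded. If $A\not\cong B$, then $K\not\preceq S(A,B)$ by Theorem \ref{structure}, so by Lemma \ref{alternative} the tree $S(A,B)$ is coded. Hence for arbitrary $A,B$,
\[ (A,B)\notin{\cong_T}\iff A\not\models T\ \text{ or }\ A\not\equiv B\ \text{ or }\ \Phi(A,B). \]
The right-hand side is $\Sigma^1_1$, which proves item 1.

If $T'$ is a completion of a theory $T$, then $\cong_{T'}$ is the intersection of $\cong_T$ with a Borel set. So by Fact \ref{unstable}, $\cong_T$ is not $\Delta^1_1$ if $T$ has an unstable completion. Item 3 follows from this, item 1 and Fact \ref{hereditary}. For item 2, regard $T$ as a theory $T^+$ in the vocabulary with countably many new unary predicates. If $T$ is monadically stable, then so is $T^+$, and item 1 applies. Otherwise $T^+$ has an unstable completion, since a formula with the order property mentions only finitely many predicates.
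\end{proof}

Finally, the conclusion can hold at all these cardinals at once.

\begin{corollary}
If $\ZFC$ is consistent, then so is $\ZFC+\GCH$ together with the statement that items 1--3 of Theorem \ref{main} hold for every regular $\kappa>\aleph_1$.
\end{corollary}
\begin{proof}
Start from a model of $V=L$ without inaccessible cardinals. Perform the reverse Easton iteration which uses the forcing of section 5 at each regular $\kappa>\aleph_1$. The iterand at $\kappa$ is ${<}\kappa$-closed, has the $\kappa^+$-c.c., and has size at most $\kappa^+$. By the usual factoring argument (see \cite{Je}, Chapter 21), cofinalities and $\GCH$ are preserved, and the stages above $\kappa$ add no subset of $\kappa$. Each such $\kappa$ is a successor $\lambda^+$, and the $\square_\lambda$-sequence of $L$ shows that $\kappa\in I[\kappa]$. So items 1--3 hold after stage $\kappa$. They depend only on $H(\kappa^+)$, and therefore persist.
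\end{proof}

\end{document}
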